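\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
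\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Hilbert modular varieties of deeper level]{Cohomological vanishing on compactified Hilbert modular varieties of deeper level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degeneracy maps between toroidal compactifications of $p$-integral models of Hilbert modular varieties, allowing any ramification at $p$. Diamond proved that the structure and dualizing sheaves have no higher direct images at levels $U_0(\gP)$ and $U_1(\gP)$ with $\gP$ squarefree. We construct models with the same property at level $U_1(\gN)$ and, for odd $p$, at level $U_0(\gN)$, for every $\gN$ dividing a power of $p$. We also determine exactly which automorphic line bundles have no higher direct images. Finally we show that vanishing can fail for the closure of the Hecke correspondence of level $U_0(p^2)$.
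\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the relative coherent cohomology of degeneracy maps between compactified integral models of Hilbert modular varieties. Let $\gP$ be a product of distinct primes over $p$ in a totally real field $F$. For the toroidal compactifications of levels $U_0(\gP)$ and $U_1(\gP)$, Diamond \cite[Thm.~5.2.1]{D} proves that the structure and dualizing sheaves have locally free direct images in level prime to $p$, and no higher direct images. This builds on results for the open varieties in \cite{DKS} (for $p$ unramified) and \cite{KS}, and is the strongest statement of its kind known to us. We extend it to all weights and to ideals which need not be squarefree.

After recalling the geometry at Iwahori level in \S\ref{sec:Iw}, we treat the weights in \S\ref{sec:wt}. Write $\pi_1,\pi_2$ for the two degeneracy maps. We find that $R^i\pi_{1,*}\pi_2^*\CA_{\vec k,\vec m}$ vanishes for all $i>0$ if and only if
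\begin{equation}\label{eqn:weights}
k_\theta-1\le n_{\sigma\theta}\cdots n_{\sigma^r\theta}\,k_{\sigma^r\theta}
\qquad(\gp|\gP,\ \theta\in\Theta_\gp,\ 1\le r<[F_\gp:\Q_p])
\end{equation}
in the notation below, apart from an explicit exception when $p\le3$ and some $F_\gp$ is quadratic. We also determine when the direct image is then locally free. The proof uses the description of fibres in \cite{KS} and the ``dicing'' filtration of \cite{DKS}. The new steps are to adapt the filtration to the weight, and to find curves in the fibres which show that the resulting range is exact.

In \S\ref{sec:level} we construct models of levels $U_1(\gN)$ and $U_0(\gN)$, where $\gN$ is any ideal with radical $\gP$. The first comes directly from the primitive points of Kottwitz and Wake \cite{KW}, who suggested combining them with the models of Pappas \cite{P}. The second is harder, since the passage from $U_1(\gN)$ to $U_0(\gN)$ is a quotient by a group of order divisible by $p$. We assemble its coordinate ring instead from Weil representations attached to the group schemes $A[\gp^j]$. The use of theta functions to realize representations of $\SL_2(\Z/p^n\Z)$ goes back to Kloosterman \cite{Kl}; for Heisenberg and Weil representations over a general base see \cite{MB,Sh}.

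In \S\ref{sec:tor} we compactify these models and prove the main result, Theorem~\ref{thm:main}. It gives the vanishing and local freeness of \cite{D} at levels $U_1(\gN)$ and $U_0(\gN)$, together with the exact range of weights at each of them. We also identify the Stein factorization at level $U_1(\gN)$ with the scheme of primitive points, answering a question raised in the introduction of \cite{KS}.

The result has three limitations. For $p=2$ we treat $U_0(\gN)$ only when $\gN$ is cubefree. We prove nothing about principal levels. Lastly the new models, like $Y_1(\gP)$, need not be normal and favour the first degeneracy map. We show in \S\ref{sec:two} that the obvious symmetric statements are false.

\subsection*{Notation}
We mostly follow \cite{D}. Thus $F\neq\Q$, and $K$ is a sufficiently large finite extension of $\Q_p$, with integers $\CO$ and residue field $k$. For $\gp|p$ let $\Theta_\gp$ be the set of embeddings $F_\gp\to K$, of cardinality $d_\gp=e_\gp f_\gp$. We label its elements $(\tau,j)$, with $\tau:\CO_F/\gp\to k$ and $1\le j\le e_\gp$. Put $\sigma(\tau,j)=(\tau,j+1)$ for $j<e_\gp$ and $\sigma(\tau,e_\gp)=(\tau^p,1)$. Put $n_{(\tau,1)}=p$, and $n_{(\tau,j)}=1$ for $j>1$.

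Let $\gN$ be an ideal dividing a power of $p$, let $\gP$ be its radical, and let $\Theta_\gP=\coprod_{\gp|\gP}\Theta_\gp$. The tame level is $U=U(N)$, sufficiently small, with $p\nmid N$ and $\zeta_N\in\CO$. The subgroups $U_0(\gN)$ and $U_1(\gN)$ consist of the matrices whose bottom row is $(0,*)$, respectively $(0,1)$, modulo $\gN$. We work with the fine moduli schemes, as does \cite[\S5]{D}, and omit the tildes used there. A bar denotes the geometric special fibre, and $\CK$ the dualizing sheaf.

\section{Iwahori level}\label{sec:Iw}
\subsection{The models}\label{ss:models}
Let $Y$ be the smooth Pappas--Rapoport model of level $U$. Its universal abelian scheme $A$ has filtrations $\CF_\tau^\bullet$ of its invariant differentials. For $\theta=(\tau,j)$, the line bundle $\omega_\theta=\CF_\tau^{(j)}/\CF_\tau^{(j-1)}$ lies in a rank two bundle $\CP_\theta$ with trivial determinant, namely the part of $\mathcal H^1_{\mathrm{dR}}(A)_\tau/\CF_\tau^{(j-1)}$ on which $\CO_F$ acts through $\theta$. We have $\CA_{\vec k,\vec m}=\bigotimes_\theta\omega_\theta^{k_\theta}(\det\CP_\theta)^{m_\theta}$.

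On $\ol Y$ there are surjections $V_\theta:\CP_\theta\to\omega_{\sigma^{-1}\theta}^{n_\theta}$, compatible with filtered isogenies. Their restrictions to $\omega_\theta$ are the partial Hasse invariants $\Ha_\theta$ (see \cite[\S\S3--4]{DK}).

Let $X=Y_0(\gP)$, with universal isogeny $\psi:A_1\to A_2$ and projective degeneracy maps $\pi=\pi_1$ and $\pi_2$. It is the fibre product of the $Y_0(\gp)$ over $Y$, and its definition involves an element $\varpi_\gP$ generating $\gP$ at $p$. Put $\xi=\varpi_\gP\psi^{-1}$, $\omega_{i,\theta}=\pi_i^*\omega_\theta$ and $\CP_{i,\theta}=\pi_i^*\CP_\theta$. For $\theta\in\Theta_\gP$, the maps $\psi^*$ and $\xi^*$ induce
$$x_\theta:\omega_{2,\theta}\to\omega_{1,\theta},\qquad y_\theta:\omega_{1,\theta}\to\omega_{2,\theta},\qquad x_\theta y_\theta=\theta(\varpi_\gP).$$
Let $D_\theta$ be the divisor of $x_\theta$. For $J\subset\Theta_\gP$ let $X_J\subset\ol X$ be defined by $x_\theta=0$ for $\theta\in J$ and $y_\theta=0$ for $\theta\notin J$. We use the following known facts.
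\begin{itemize}
\item[(a)] For any set $T$ of embeddings, the common zero scheme $Z_T\subset\ol Y$ of the $\Ha_\theta$, $\theta\in T$, is non-empty and smooth of pure codimension $|T|$ (\cite[Thm.~3.10]{RX}, \cite[\S5]{DK}).
\item[(b)] Near a point of the special fibre, and after trivializing the line bundles, the pairs $(x_\theta,y_\theta)$ which vanish at that point define a smooth morphism from $X$ to the product of the schemes $\Spec\CO[x,y]/(xy-\theta(\varpi_\gP))$ (\cite[\S3]{ERX}, \cite[\S\S2.4, 4]{KS}). In particular each $X_J$ is smooth of dimension $[F:\Q]$.
\item[(c)] Each non-empty closed fibre of $X_J\to\ol Y$ is isomorphic to $(\PP^1)^m\times(\Spec\ol k[t]/t^p)^\delta$ for some $m,\delta\ge0$ (\cite[Thm.~B]{KS}).
\item[(d)] $\CK_X\otimes\pi^*\CK_Y^{-1}\cong\CO_X(-\sum_\theta D_\theta)$, by the Kodaira--Spencer isomorphisms (\cite[Thm.~3.2.1]{KS}).
\end{itemize}

\subsection{Line bundles}\label{ss:L}
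The group $H=\ker\psi$ is a product of Raynaud schemes $H_\gp$ \cite{R}. The algebra of $H_\gp$ is generated by line bundles $\CR_\tau$, subject to relations given by maps $\CR_{\tau^{1/p}}^p\to\CR_\tau$. The cokernel of this map is the $\tau$-part of the cotangent module of $H_\gp$, which is also the cokernel of $\psi^*$ on the $\tau$-part of the invariant differentials. Comparing Fitting ideals shows that its divisor is $\sum_jD_{(\tau,j)}$. Setting
$$\CL_{(\tau,j)}=\CR_{\tau^{1/p}}^p\otimes\bigotimes_{l\le j}\omega_{1,(\tau,l)}\,\omega_{2,(\tau,l)}^{-1},$$
we therefore have $\CL_{(\tau,e_\gp)}\cong\CR_\tau$ and
\begin{equation}\label{eqn:D}
\CO_X(D_\theta)\cong\omega_{1,\theta}\,\omega_{2,\theta}^{-1}\cong\CL_\theta\otimes\CL_{\sigma^{-1}\theta}^{-n_\theta}.
\end{equation}
For $\vec a\in\Z^{\Theta_\gP}$ write $\CL^{\vec a}=\bigotimes\CL_\theta^{a_\theta}$, and put $\nu_\theta=n_{\sigma\theta}-1$. By (d), the relative dualizing sheaf of $\pi$ is $\CL^{\vec\nu}$. Up to a line bundle pulled back by $\pi$, we also have
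\begin{equation}\label{eqn:ak}
\pi_2^*\CA_{\vec k,\vec m}\cong\CL^{\vec a},\qquad a_\theta=n_{\sigma\theta}k_{\sigma\theta}-k_\theta.
\end{equation}

Let $h:Y_1(\gP)\to X$ be the scheme of generators of $H$ \cite{P}. (We trivialize at $p$ the twist by an ideal in \cite[\S4.1]{D}.) It is defined in $H$ by one equation for each $\gp$, which eliminates the top Raynaud monomial $\bigotimes_\tau\CR_\tau^{p-1}$. Hence
\begin{equation}\label{eqn:h}
h_*\CO_{Y_1(\gP)}=\bigoplus_{\vec b}\CL^{\vec b},
\end{equation}
summed over the $\vec b$ with $0\le b_\theta\le\nu_\theta$ which differ from $\vec\nu$ on every $\Theta_\gp$.

\subsection{Degrees on fibres}
At a closed point of $\ol X$, let $M_i^{(j)}$ be the preimage of $\CF_\tau^{(j)}$ in the $\tau$-part of the Dieudonn\'e module of $A_i$. It is a rank two lattice over a discrete valuation ring with uniformizer $\varpi_\gP$, and $\CP_{i,(\tau,j+1)}=\varpi_\gP^{-1}M_i^{(j)}/M_i^{(j)}$. The map $\psi^*$ embeds $M_2^{(j)}$ in $M_1^{(j)}$ with colength one.

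It follows that $\psi^*$ and $\xi^*$ have rank one on the $\CP_{i,\theta}$, and that the image of each is the kernel of the other. Moreover the lines $\CI_\theta=\im\psi^*\subset\CP_{1,\theta}$ determine the lattices $M_2^{(j)}$, so they determine the point within its fibre under $\pi$. Since $V_\theta\psi^*=x_{\sigma^{-1}\theta}^{n_\theta}V_\theta$, at any point of $\ol X$ we have
\begin{equation}\label{eqn:three}
\begin{gathered}
x_{\sigma^{-1}\theta}=0\iff\CI_\theta=\ker V_\theta,\qquad y_\theta=0\iff\CI_\theta=\omega_{1,\theta},\\
\pi^*\Ha_\theta=0\iff\omega_{1,\theta}=\ker V_\theta.
\end{gathered}
\end{equation}
Thus any two of these three vanishing conditions imply the third. Define
$$I(J)=\{\theta\notin J:\sigma\theta\in J\},\qquad T(J)=\{\theta\notin J:\sigma^{-1}\theta\in J\}.$$
These sets have the same size, and $\pi$ maps $X_J$ to $Z_{T(J)}$.

\begin{lemma}\label{lem:deg}
The morphism $X_J\to Z_{T(J)}$ is flat. If $\Pi$ is the reduction of a non-empty closed fibre, then $\Pi\cong(\PP^1)^{I(J)}$. The restriction of $\CL_\theta$ to $\Pi$ is $\CO(1)$ on the factor $\theta$ if $\theta\in I(J)$, and is trivial otherwise.
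\end{lemma}
\begin{proof}
On $\Pi$ put $\CQ_\theta=\CP_{1,\theta}/\CI_\theta\cong\CI_\theta^{-1}$. If $\theta\in J$, then $\CI_{\sigma\theta}$ is constant, and $\omega_{2,\theta}=\ker\psi^*=\im\xi^*\cong\CQ_\theta$. If $\theta\notin J$, then $\CI_\theta$ is constant and $V_{\sigma\theta}\xi^*=0$, so that
$\omega_{2,\theta}^{n_{\sigma\theta}}\cong\CP_{2,\sigma\theta}/\ker\psi^*\cong\CQ_{\sigma\theta}^{-1}$.
In both cases
$$[\omega_{2,\theta}]=[\CQ_\theta]-n_{\sigma\theta}^{-1}[\CQ_{\sigma\theta}]\quad\text{in }\mathrm{Pic}(\Pi)\otimes\Q.$$
By (\ref{eqn:D}), the classes $z_\theta=[\CL_\theta]-n_{\sigma\theta}^{-1}[\CQ_{\sigma\theta}]$ satisfy $z_\theta=n_\theta z_{\sigma^{-1}\theta}$. Thus $z_\theta=p^{f_\gp}z_\theta$, and $z_\theta=0$.

The line $\CI_{\sigma\theta}$ is constant unless $\theta\in I(J)$. Hence the remaining lines define an injective morphism $\Pi\to(\PP^1)^{I(J)}$. By (a) and (b) we have $\dim\Pi\ge|T(J)|$, so equality holds, and $X_J\to Z_{T(J)}$ is flat since both schemes are smooth. By (c), $\Pi$ is a product of projective lines. Every morphism from such a product to $\PP^1$ factors through a projection. We may therefore index the factors by $I(J)$ so that $\CL_\theta$ is $\CO(c_\theta)$ on the factor $\theta$, and the other $\CL_\theta$ are trivial.

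Finally (b) and adjunction give
$\CK_{X_J}\cong\CK_X(\sum_{\theta\in J}D_\theta-\sum_{\theta\notin J}D_\theta)|_{X_J}$.
Its degree on the factor $\theta$ is $(\nu_\theta-1-n_{\sigma\theta})c_\theta=-2c_\theta$. By flatness and (c) this degree is $-2$, so $c_\theta=1$.
\end{proof}

\section{Cohomological vanishing in arbitrary weight}\label{sec:wt}
\subsection{Admissible exponents}
For $\vec a\in\Z^{\Theta_\gP}$ and $r\ge0$, put
$$S_{\theta,r}=\sum_{l=0}^{r-1}n_{\sigma\theta}\cdots n_{\sigma^l\theta}\,a_{\sigma^l\theta},$$
so that $S_{\theta,0}=0$ and $S_{\theta,r+1}=a_\theta+n_{\sigma\theta}S_{\sigma\theta,r}$. We call $\vec a$ {\em admissible} if for each $\gp|\gP$:
\begin{itemize}
\item $S_{\theta,r}\ge-1$ for all $\theta\in\Theta_\gp$ and $1\le r<d_\gp$;
\item if $d_\gp=2$, the restriction of $\vec a$ to $\Theta_\gp$ is not $(-1,-1)$.
\end{itemize}
The zero vector is admissible, and adding a non-negative vector preserves admissibility. For the exponents in (\ref{eqn:ak}) the sum telescopes, and the first condition becomes (\ref{eqn:weights}). For these exponents the second condition can fail only if $p-1$ divides $2$.

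\subsection{Vanishing}
\begin{proposition}\label{prop:suff}
If $\vec a$ is admissible, then $R^i\pi_*\CL^{\vec a}=0$ for all $i>0$.
\end{proposition}
\begin{proof}
Since $\pi_K$ is finite, it suffices by Nakayama's Lemma to prove this on $\ol X$. Let $W\subset\ol X$ be defined by imposing one of the equations $x_{\theta'}=0$, $y_{\theta'}=0$ for each $\theta'$ in a set not containing $\theta$. By (b) we have exact sequences
\begin{gather*}
0\to\CO_{W\cap\{y_\theta=0\}}(-D_\theta)\xrightarrow{x_\theta}\CO_W\to\CO_{W\cap\{x_\theta=0\}}\to0,\\
0\to\CO_{W\cap\{x_\theta=0\}}(D_\theta)\xrightarrow{y_\theta}\CO_W\to\CO_{W\cap\{y_\theta=0\}}\to0.
\end{gather*}
Apply one of them for each $\theta$ in turn, writing $\epsilon_\theta=0$ for the first and $\epsilon_\theta=1$ for the second. The choice may depend on the piece being filtered. This filters $\CL^{\vec a}|_{\ol X}$ with one graded piece for each $J$, namely the restriction to $X_J$ of
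$$\CL^{\vec a}\Big(\sum_{\theta\in J}\epsilon_\theta D_\theta-\sum_{\theta\notin J}(1-\epsilon_\theta)D_\theta\Big).$$
Its degree on the factor $\theta\in I(J)$ is $a_\theta+\epsilon_\theta-n_{\sigma\theta}\epsilon_{\sigma\theta}-1$. Suppose that
\begin{equation}\label{eqn:eps}
a_\theta+\epsilon_\theta-n_{\sigma\theta}\epsilon_{\sigma\theta}\ge0
\end{equation}
for all $\theta\in I(J)$. Then the piece has no higher cohomology on the reduced fibres, hence none on the fibres by (c), and hence no higher direct images by flatness.

We make the choices for one $\gp$ at a time. Put $d=d_\gp$; there is no condition if $d=1$, so assume $d\ge2$. For $t\in\Theta_\gp$ define
$$\epsilon^t_\theta=-\min_{0\le r\le l}S_{\theta,r}\in\{0,1\}\qquad(\theta=\sigma^{-l}t,\ 0\le l<d).$$
Then $\epsilon^t_t=0$, and the recursion for $S_{\theta,r}$ shows that $\epsilon^t$ satisfies (\ref{eqn:eps}) for all $\theta\ne t$.

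We claim that there is an $s\in\Theta_\gp$ with $S_{s,r}\ge0$ for all $r<d$. This is clear if all $a_\theta\ge0$. Otherwise choose $t$ with $a_t=-1$, and let $s=\sigma t$. For $r\le d-2$ the claim follows from $-1+n_sS_{s,r}=S_{t,r+1}\ge-1$. For $r=d-1$ we need in addition that $a_{\sigma^{-1}t}\ge0$. This follows from $S_{\sigma^{-1}t,2}\ge-1$ if $d\ge3$, and from the second admissibility condition if $d=2$.

Thus $\epsilon^s$ and $\epsilon^{\sigma^{-1}s}$ both vanish at $s$. Start with the first exact sequence at $s$. Continue with $\epsilon^s$ on the piece where $x_s=0$, and with $\epsilon^{\sigma^{-1}s}$ on the piece where $y_s=0$. In the first case $s\notin I(J)$, and in the second $\sigma^{-1}s\notin I(J)$. So (\ref{eqn:eps}) holds wherever it is needed.
\end{proof}

\subsection{Non-vanishing}
We use the following consequence of the vanishing of $R^2$. If a proper morphism has fibre of dimension at most one over $z$, then the stalk at $z$ of the first higher direct image of a coherent sheaf surjects onto $H^1$ of its restriction to any closed subscheme of that fibre. Hence the stalk is non-zero if some such restriction has negative Euler characteristic. By flat base change we may apply this to points of $\ol Y$.

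\begin{proposition}\label{prop:nec}
If $R^1\pi_*\CL^{\vec a}=0$, then $\vec a$ is admissible.
\end{proposition}
\begin{proof}
Fix $\theta\in\Theta_\gp$ with $d=d_\gp\ge2$, and write $r$ for $\sigma^{r-1}\theta$. Let $\eta$ be a generic point of $Z_{\{1\}}$. If $X_J$ meets the fibre over $\eta$, then $T(J)\subset\{1\}$. So the fibre has dimension at most one, and $J\cap\Theta_\gp=\{r+1,\ldots,d\}$ for some $0\le r\le d$. Fix the part outside $\Theta_\gp$ of one such $J$, and let $E_0,\ldots,E_d$ be the fibres over $\eta$ of the resulting $X_J$. At least one of them is non-empty.

By (\ref{eqn:three}), every point of $E_0$ lies on $E_1$, and every point of $E_d$ lies on $E_{d-1}$. For $1\le r<d$, Lemma~\ref{lem:deg} and (c) give
$$\chi(E_r,\CL^{\vec a})=\delta_r(a_r+1)$$
for all $\vec a$, where $\delta_r=\chi(\CO_{E_r})$ is positive if $E_r$ is non-empty. For $2\le r<d$, the scheme $E_{r-1}\cap E_r$ is finite by (b). It is the divisor of $x_r$ on $E_r$, and also that of $y_r$ on $E_{r-1}$. By (\ref{eqn:D}) its length is therefore
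$$\delta_r=n_r\delta_{r-1}.$$
In particular all $\delta_r$ are positive. Non-consecutive $E_r$ are disjoint, since the corresponding $X_J$ meet in codimension at least two. For $1\le r<d$ it follows that
$$\chi(E_1\cup\cdots\cup E_r,\CL^{\vec a})=\sum_{l=1}^r\delta_l(a_l+1)-\sum_{l=2}^r\delta_l=\delta_1(1+S_{\theta,r}).$$
Hence $S_{\theta,r}\ge-1$.

Now let $d=2$, and choose a closed point at which exactly $\Ha_1$ and $\Ha_2$ vanish. Its fibre has dimension at most one. By (\ref{eqn:three}), each point of the fibre satisfies $y_1=x_2=0$ or $x_1=y_2=0$. Say the former occurs. Then the fibre contains a line on which $(\CL_1,\CL_2)$ has degree $(1,0)$. At the zero of $x_1$ on this line we have $y_2=0$, so it meets a second line, of degree $(0,1)$. If $a_1=a_2=-1$, then $\CL^{\vec a}$ has negative Euler characteristic on their union.
\end{proof}

\begin{corollary}\label{cor:free}
Let $\vec a$ be admissible. Then $\pi_*\CL^{\vec a}$ is locally free if and only if $\vec\nu-\vec a$ is admissible.
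\end{corollary}
\begin{proof}
Grothendieck duality gives $R^i\pi_*\CL^{\vec\nu-\vec a}\cong\mathcal Ext^i(\pi_*\CL^{\vec a},\CO_Y)$, and $Y$ is regular.
\end{proof}

\section{Levels $U_1(\gN)$ and $U_0(\gN)$}\label{sec:level}
Until \S\ref{ss:def} we fix $\gp$. We write $\go=\CO_{F,\gp}$, with uniformizer $\varpi$, valuation $\ord$ and residue field $\F_q$, and view $\F_q^\times$ in $\go^\times$ by the Teichm\"uller lift.

\subsection{Primitive points}
By a {\em polarized module} over a flat $\CO$-scheme $S$ we mean a $p$-divisible group $\CG$ of height $2d_\gp$, with an action of $\go$ and an $\go$-linear alternating isomorphism to its dual. An example is $A[\gp^\infty]$ over $Y$, once a generator of the local different is chosen. Put $G_j=\CG[\varpi^j]$, and let $\langle\,,\rangle_j$ be its perfect pairing.

The annihilator of the augmentation ideal defines a closed subscheme $G_1^\times\subset G_1$. By \cite[\S3]{KW} it is finite locally free of rank $q^2-1$, commutes with base change, and has the non-zero points as its generic fibre. We set
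$$W_{1,n}=G_n\times_{\varpi^{n-1},\,G_1}G_1^\times,$$
which is finite flat over $G_1^\times$.

Let $\CC_n$ be the finite \'etale $S_K$-scheme of pairs $(C,P)$, where $C\subset G_n$ is locally isomorphic to $\go/\gp^n$ and $P$ is a non-zero point of $C[\varpi]$. We seek a model $W_{0,n}$ of $\CC_n$ which is finite flat over $G_1^\times$, and to which the action of $\F_q^\times$ on $P$ extends. For $n=1$ we take $G_1^\times$ itself.

If $p=2$ and $n=2$, we push out the $G_1$-torsor $W_{1,2}\to G_1^\times$ along
$$G_1\to\Hom(\F_q,\G_m),\qquad z\mapsto(a\mapsto\langle z,aP\rangle_1).$$
In characteristic zero this map is surjective with kernel $\F_qP$, so the push-out is a model as required. From now until \S\ref{ss:def} we assume $p$ is odd.

\subsection{Weil bundles}
Let $j\ge2$. Consider vector bundles $\CW$ of rank $q^j$ with operators $\rho(z)$, functorial in points $z$ of $G_j$, such that $\rho(0)=1$ and
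$$\rho(z)\rho(z')=\langle z,z'/2\rangle_j\,\rho(z+z').$$
These are weight one representations of a non-degenerate theta group. By the Stone--von Neumann theorem over a base (\cite[Ch.~V, \S2]{MB}; see also \cite{Sh}), they exist fppf locally, any two are locally isomorphic, and their automorphisms are the scalars.

Such a $\CW$ has a unique involution which conjugates $\rho(z)$ to $\rho(-z)$ and whose eigenbundles $\CW^\pm$ have ranks $(q^j\pm1)/2$. (The ranks can be checked in characteristic zero, in the model below.) We add to the data an isomorphism $\det\CW^+\cong\det\CW^-$, a device familiar from Weil representations of finite rings \cite{CMS}. Since the ranks differ by one, $\CW$ is now unique up to unique isomorphism. It therefore descends to $S$, and is functorial in $\CG$ and compatible with base change. For $\lambda\in\go^\times$, let $\CW_{j,\lambda}$ be the bundle so obtained after multiplying the polarization by $\lambda$.

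The subgroup $G_1\subset G_j$ is isotropic, so it acts on $\CW_{j,\lambda}$. We identify $G_1$ with its Cartier dual by $P\mapsto\langle\lambda P,\cdot\rangle_1$, so that $\CW_{j,\lambda}$ becomes a sheaf on $G_1$. The operator $\rho(z)$ covers translation by $\pm\varpi^{j-1}z$. Hence the pull-back of this sheaf under the faithfully flat map $G_j\to G_1$ comes from a sheaf on $S$. As $\CW_{j,\lambda}$ is flat over $S$, it follows that {\em $\CW_{j,\lambda}$ is locally free of rank $q^{j-2}$ on $G_1$}.

Let $\CG_0$ be the split polarized module over $\CO$, the sum of $F_\gp/\go$ and its dual. Choose a basis $v,v'$ of its Tate module, with $v$ the standard generator of the \'etale part and $v'$ in the multiplicative part. Then
$$\langle xv+yv',x'v+y'v'\rangle_j=\Psi(\varpi^{-j}(xy'-yx'))$$
for a character $\Psi$ of $F_\gp/\go$ which is non-trivial on $\gp^{-1}$. Put $\alpha=\lambda/(2\varpi^j)$. We may take $\CW_{j,\lambda}$ to be the module of functions $\phi:\go/\gp^j\to\CO$, with
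$$\rho(xv)\phi(t)=\phi(t+x),\qquad\rho(yv')\phi(t)=\Psi(2\alpha yt)\phi(t).$$

By functoriality $\SL_2(\go)$ acts on the geometric generic fibre. Each element acts by the unique operator which intertwines $\rho$ with its transform and has equal determinants on even and odd functions. Writing $\kappa$ for the quadratic character of $\F_q^\times$, we find:
\begin{itemize}
\item $(v,v')\mapsto(v+cv',v')$ acts as multiplication by $\Psi(-\alpha ct^2)$;
\item for $u\in\F_q^\times$, $(v,v')\mapsto(uv,u^{-1}v')$ acts by $\phi(t)\mapsto\kappa(u)^j\phi(u^{-1}t)$, since $\kappa(u)^j$ is the sign of multiplication by $u$ on $\go/\gp^j$;
\item $w:(v,v')\mapsto(v',-v)$ acts by a scalar $\gamma$ times the unnormalized Fourier transform, and $\gamma^4q^{2j}=1$ since $w^4=1$.
\end{itemize}

\subsection{Functions on cyclic subgroups}
Let $(C,P)$ be a geometric point of $\CC_j$. The fibre of $\CW_{j,\lambda}$ is a sum of lines, one for each character of $C$. The involution fixes the invariant line pointwise and interchanges the others in pairs. The condition on determinants therefore forces any automorphism of $(\CG,C,P)$ to act on the invariant line by $\pm1$. The automorphism group is pro-$p$, so it acts trivially.

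Let $(C_0,P_0)$ be the $K$-rational pair defined by $v$. The $C_0$-invariant functional $\phi\mapsto\sum_t\phi(t)$ is thus fixed by all geometric automorphisms of $(\CG_0,C_0,P_0)$. Every triple $(\CG,C,P)$ in characteristic zero is pro-\'etale locally isomorphic to this one. By descent we obtain a canonical $C$-invariant functional $\ell_{C,P}$ on the pull-back of $\CW_{j,\lambda}$ to $\CC_j$.

To a section $\phi$ of $\CW_{j,\lambda}$ we attach the function
$$f_\phi(C,P)=\ell_{C,P}(\phi_P)$$
on $\CC_j$, where $\phi_P$ is the component of $\phi$ in the $P$-eigenspace of $G_1$. Pulling back to $\CC_n$ gives an $\CO_{G_1^\times}$-linear map
\begin{equation}\label{eqn:B}
\CB_n:=\CO_{G_1^\times}\oplus\bigoplus_{j=2}^n\bigoplus_{\lambda\in\F_q^\times}\CW_{j,\lambda}|_{G_1^\times}\longrightarrow\CO_{\CC_n}.
\end{equation}

In the case of $\CG_0$, and for $u\in\F_q^\times$ and $c\in\go$, write $(u,c)$ for the pair $(C,P)$ defined by the vector $u(v+cv')$. The first two operators above give
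\begin{equation}\label{eqn:f}
f_\phi(u,c)=\kappa(u)^j\sum_{\substack{t\in\go/\gp^j\\ t\equiv u\bmod\gp}}\Psi(\alpha ct^2)\phi(t).
\end{equation}

\begin{lemma}\label{lem:lattice}
The map (\ref{eqn:B}) is an isomorphism after inverting $p$. Its image is stable under $\F_q^\times$, and is unchanged if the polarization is multiplied by a unit.
\end{lemma}
\begin{proof}
Both sides have rank $q^{n-1}$, and it suffices to check surjectivity over $P_0$. The pairs over $P_0$ are the $(1,c)$ with $c\in\gp/\gp^n$. As $\lambda$ and $t\equiv1$ vary, $\alpha t^2$ runs over all elements of valuation $-j$, because $p$ is odd. By (\ref{eqn:f}) the image therefore contains every character of $\gp/\gp^n$.

Multiplication by $s\in\go^\times$ on $\CG$ induces an isomorphism $\CW_{j,\lambda s^2}\cong\CW_{j,\lambda}$. By functoriality it corresponds to $(C,P)\mapsto(C,sP)$ on functions. Taking $s\in\F_q^\times$ gives the stability. Taking $s\in1+\gp$ shows that the image of $\CW_{j,\lambda}$ depends only on $\lambda\bmod\gp$, which gives the last assertion.
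\end{proof}

\subsection{Multiplication}
We identify $\CB_n$ with its image.

\begin{proposition}\label{prop:ring}
For $\CG_0$ over $\CO$, and for $A[\gp^\infty]$ over $Y$, the sheaf $\CB_n$ is a subring of $\CO_{\CC_n}$.
\end{proposition}
\begin{proof}
The second case follows from the first. Indeed $\CB_n$ is locally free over the normal scheme $Y$, so we need only check the assertion at the generic points of the special fibre. These are ordinary, so the polarized module becomes isomorphic to $\CG_0$ over the valuation ring of an algebraic closure of the completed function field.

For $\CG_0$ we may extend scalars to the integers of $\ol K$. As $\CB_n$ is a direct summand of $\CB_{n+1}$, it suffices to treat the union over all $n$. We may also treat separately the parts of $G_1^\times$ outside and inside the multiplicative subgroup.

On the first part the pairs are the $(u,c)$ with $c\in\go$. By (\ref{eqn:f}), $\CB_n$ is spanned by the products of a function of $u$ with a character of $\go/\gp^n$, so it is a ring.

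On the second part the pairs are the $w(u,c)$ with $c\in\gp$, and we use $(u,c)$ as coordinates. Call the union $\Lambda$. It is a module over the ring $\Lambda_1$ spanned by the functions $\Psi(\beta u)$, $\beta\in\gp^{-1}$. This ring contains the Gauss sum
$$\mathsf g(u)=\sum_{s\in\F_q}\Psi(us^2/\varpi)=\kappa(u)\mathsf g(1),\qquad\mathsf g^2=\pm q.$$
By (\ref{eqn:f}) and the formula for $w$, the module $\Lambda$ is spanned by $\Lambda_1$ and the functions
\begin{equation}\label{eqn:sum}
\mathsf g^{-j}\sum_{\substack{t\in\go/\gp^j\\ t\equiv u\bmod\gp}}\Psi(\alpha ct^2+\beta t)\qquad(j\ge2,\ \ord\alpha=-j,\ \beta\in\gp^{-j}).
\end{equation}

We evaluate the sum, putting $r=-\ord(\alpha c)$. If $r\le1$, it is $q^{j-1}\Psi(\alpha cu^2+\beta u)$ for $\beta\in\gp^{-1}$, and zero otherwise. If $r\ge2$, translating $t$ by $\gp^{r-1}$ shows that it vanishes unless $u\equiv-\beta/(2\alpha c)\bmod\gp$. In that case it equals the sum over all $t$. Completing the square gives $\pm q^{j-r}\mathsf g^r\Psi(-\beta^2/(4\alpha c))$, with a sign independent of $(u,c)$.

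Write $[\,\cdot\,]$ for an indicator function. It follows that $\Lambda$ is generated over $\Lambda_1$ by $1$ and the following functions, for $l\ge1$:
\begin{align*}
\mathsf B_l(\alpha)&=\mathsf g^{l-1}\,[c\in\gp^l]\,\Psi(\alpha cu^2),&&\ord\alpha=-l-1,\\
\mathsf A_l(c_0,\delta)&=\mathsf g^l\,[uc\in c_0(1+\gp)]\,\Psi(\delta/c),&&\ord c_0=l,\quad\delta/c_0\notin\gp^{-1}.
\end{align*}
The first kind comes from $\beta\in\gp^{-1}$ in (\ref{eqn:sum}). The second comes from the other $\beta$, through the invertible substitution $c_0=-\beta/(2\alpha)$, $\delta=-\beta^2/(4\alpha)$.

We claim that
$$\mathsf E_l(\alpha):=q^{l-1}[c\in\gp^l]\,\Psi(\alpha cu^2)\in\Lambda\qquad\text{for all }\alpha\in\gp^{-l-1}.$$
If $\ord\alpha=-l-1$, this function is $\pm\mathsf g^{l-1}\mathsf B_l(\alpha)$. Otherwise it is $1$ for $l=1$, and for $l>1$ it is the sum of the $\mathsf E_{l-1}(\alpha')$ over $\alpha'\in\gp^{-l}/\gp^{1-l}$. The claim follows by induction.

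We can now multiply the generators. Firstly
$$\mathsf B_l(\alpha)\mathsf B_l(\alpha')=\pm\mathsf E_l(\alpha+\alpha'),\qquad\mathsf B_l(\alpha)\mathsf B_{l'}(\alpha')=\mathsf g^{l'-1}\mathsf B_l(\alpha)\quad(l'<l).$$
Secondly, on the support of $\mathsf A_l(c_0,\delta)$ the function $\mathsf B_{l'}(\alpha)$ is zero if $l'>l$, and otherwise agrees with $\mathsf g^{l'-1}\Psi(\alpha c_0u)\in\Lambda_1$.

Finally two functions of type $\mathsf A$ either have disjoint supports or can be written with the same $c_0$. In the latter case put $\beta=(\delta+\delta')/c_0$. If $\beta\notin\gp^{-1}$, their product is $\mathsf g^l\mathsf A_l(c_0,\delta+\delta')$. If $\beta\in\gp^{-1}$, it is $\pm\Psi(\beta u)$ times
$$q^l\,[uc\in c_0(1+\gp)]=\sum_{\alpha\in\gp^{-l-1}/\gp^{-l}}\Psi(-\alpha c_0u)\,\mathsf E_l(\alpha).$$
All these products lie in $\Lambda$.
\end{proof}

For odd $p$ we may therefore define $W_{0,n}=\Spec\CB_n$.

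\subsection{The models}\label{ss:def}
Let $\star\in\{0,1\}$, and assume $\gN$ is cubefree if $\star=0$ and $p=2$. Form the fibre products over $Y$
$$G^\times=\prod_{\gp|\gP}A[\gp]^\times,\qquad W_\star=\prod_{\gp|\gP}W_{\star,\ord_\gp\gN}.$$
Since $Y_1(\gP)$ is flat over $\CO$, its universal generator defines a morphism to $G^\times$, which is an isomorphism over $K$. We define
$$Y_1(\gN)=Y_1(\gP)\times_{G^\times}W_1,\qquad Y_0(\gN)=\big(Y_1(\gP)\times_{G^\times}W_0\big)/(\CO_F/\gP)^\times.$$
The group has order prime to $p$, so in both cases the morphism $g:Y_\star(\gN)\to X$ is finite flat. Its generic fibre is the cover of level $U_\star(\gN)$, and for $\gN=\gP$ we recover the models of \cite{D}.

The construction depends only on $H$ and the $p$-divisible group of $A_1$, with its polarization up to a unit. Hence the prime-to-$p$ Hecke action, and the action of $\CO_{F,(p),+}^\times$ on polarizations, lift to these models.

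\begin{lemma}\label{lem:summand}
Locally on $Y$, the sheaf $g_*\CO_{Y_\star(\gN)}$ has $\CO_X$ as a direct summand, and is itself a direct summand of a finite sum of bundles $\CL^{\vec b}$ with $0\le b_\theta\le\nu_\theta$.
\end{lemma}
\begin{proof}
As $G^\times$ is finite over $Y$, the module $\CO_{W_\star}$ has, locally on $Y$, a basis over $\CO_{G^\times}$ containing $1$. Pull this back to $Y_1(\gP)$ and apply (\ref{eqn:h}). For $\star=0$, note that the invariants form a direct summand containing $\CO_X$.
\end{proof}

\section{Toroidal compactification}\label{sec:tor}
\subsection{Boundary charts}
As in \cite[\S5]{D}, choose smooth cone decompositions for $Y$ and $X$ such that $\pi_1$ and $\pi_2$ extend to $X^\tor\to Y^\tor$. We recall the description in \cite[Thm.~3.3.1, \S5.2]{D}. The completion of $X^\tor$ along a connected component of the boundary is a quotient, by a free action of a group of units, of the boundary completion $\widehat S$ of a torus embedding $T_{M,\Sigma}$. Here $M$ is the character lattice and $\Sigma$ the decomposition. The same holds for $Y^\tor$, with a sublattice $M_1\subset M$ of finite index and a coarser decomposition, and $\pi$ is induced by the toric morphism.

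The $\omega_{i,\theta}$ and $\pi_i^*\CA_{\vec k,\vec m}$ have canonical extensions which are trivial on each $\widehat S$. So do the $\CR_\tau$, by \cite[\S4.3]{D}, and hence the $\CL_\theta$. We keep the same notation for these extensions.

For a coset $m\in(M\otimes\Q)/M$, let $\CO_m$ be the line bundle on $T_{M,\Sigma}$ spanned, on the chart of a cone $\varsigma$, by the monomials with exponent in $m\cap\varsigma^\vee$. Call a vector bundle on $X^\tor$ {\em monomial} if on each $\widehat S$ it is a direct sum of completions of bundles $\CO_m$. The next proof is that of \cite[\S5.2]{D}, applied with a larger lattice.

\begin{lemma}\label{lem:boundary}
Let $\CE$ be monomial. In a neighbourhood of the boundary of $Y^\tor$, the sheaf $R^i\pi_*\CE$ is zero for $i>0$ and locally free for $i=0$.
\end{lemma}
\begin{proof}
By the Theorem on Formal Functions it suffices to treat $\CO_m$ and the morphism $T_{M,\Sigma'}\to T_{M_1,\varsigma}$, where $\varsigma$ is a smooth cone for $M_1$ and $\Sigma'$ subdivides it. Choose a lattice $L\supset M$ containing $m$. Then $\CO_m$ is a summand of the direct image of the structure sheaf of $T_{L,\Sigma'}$.

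By \cite[Prop.~8.5.1]{Da}, applied over $K$ and $k$, this structure sheaf has no higher cohomology and its global sections are $\CO[L\cap\varsigma^\vee]$. This ring is free over $\CO[M_1\cap\varsigma^\vee]$ because $\varsigma$ is smooth for $M_1$.
\end{proof}

\subsection{Compactification of $Y_\star(\gN)$}
Define $g:Y_\star(\gN)^\tor\to X^\tor$ to be the relative normalization of $X^\tor$ in $Y_\star(\gN)$. Its restriction to $X$ is the morphism $g$ above.

\begin{lemma}\label{lem:ext}
The morphism $g$ is finite flat and $g_*\CO_{Y_\star(\gN)^\tor}$ is monomial. For $\gN=\gP$ we recover the compactifications of \cite{D}.
\end{lemma}
\begin{proof}
For $\varsigma\in\Sigma$, let $R$ be the completion of $\CO[M\cap\varsigma^\vee]$ along the boundary, and put
$$R'=R\otimes_{\CO[M\cap\varsigma^\vee]}\CO[M[1/p]\cap\varsigma^\vee].$$
This is a union of regular rings, finite and free over $R$. Write $R_\circ$ and $R'_\circ$ for the rings obtained by inverting the monomials. Then $R'_\circ$ is a torsor over $R_\circ$ for the diagonalizable group $\Gamma$ with character group $M[1/p]/M$. The morphisms $\Spec R\to X^\tor$ are regular and cover the boundary, so we may compute the normalization after this base change.

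Over $R_\circ$, the isogeny $\psi$ is an isogeny of Tate objects \cite[Thm.~3.3.1(3)]{D}. The $p$-divisible group of $A_1$ is the extension of a constant group by its dual given by the Kummer classes of the periods, which are monomials. The group $H_\gp$ is either multiplicative or generated by roots of periods. Over $R'_\circ$ we have compatible $p$-power roots of all monomials. They identify each $(A_1[\gp^\infty],H_\gp)$ with $(\CG_0,H_0)$, where $H_0$ is the $\varpi$-torsion of one of the two summands. The descent datum is given by an action of $\Gamma$ on $(\CG_0,H_0)$, defined over $\CO$ and independent of $\varsigma$.

Apply the construction of \S\ref{sec:level} to these split data. We get a finite flat $\CO$-algebra $B=\bigoplus_mB_m$, graded by the characters of $\Gamma$, with $B[1/p]$ \'etale. By functoriality, the coordinate ring of $Y_\star(\gN)$ over $R_\circ$ is $(B\otimes R'_\circ)^\Gamma$. The ring $B\otimes R'[1/p]$ is normal, and $R'[1/p]\cap R'_\circ=R'$. Hence the integral closure of $R$ in the coordinate ring is
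$$(B\otimes R')^\Gamma=\bigoplus_mB_m\otimes R'_{-m}.$$
Here $R'_{-m}$ is the module of sections of the completion of $\CO_{-m}$. These descriptions are compatible as $\varsigma$ varies, which proves the first assertion.

The scheme $Y_1(\gP)^\tor$ of \cite{D} is finite over $X^\tor$, and by \cite[(4.2)]{D} its ring on these charts is $B\otimes R$. It is therefore the normalization just computed. For $Y_0(\gP)^\tor$ the assertion is its normality.
\end{proof}

\subsection{Cohomological vanishing}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\gN$ be an ideal dividing a power of $p$, with radical $\gP$, and let $\star\in\{0,1\}$. If $\star=0$ and $p=2$, assume that $\gN$ is cubefree. Let $\varphi$ be the composite
$$Y_\star(\gN)^\tor\xrightarrow{\ g\ }Y_0(\gP)^\tor\xrightarrow{\ \pi_1\ }Y^\tor.$$
\begin{enumerate}
\item The scheme $Y_\star(\gN)^\tor$ is flat and Cohen--Macaulay over $\CO$. The sheaves
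$$R^i\varphi_*\CO_{Y_\star(\gN)^\tor}\quad\text{and}\quad R^i\varphi_*\CK_{Y_\star(\gN)^\tor}$$
are zero for $i>0$ and locally free of rank $[U:U_\star(\gN)]$ for $i=0$.
\item If $\vec a\in\Z^{\Theta_\gP}$ is admissible, then $R^i\varphi_*g^*\CL^{\vec a}=0$ for all $i>0$. If it is not, then $R^1\varphi_*g^*\CL^{\vec a}\ne0$.
\item For admissible $\vec a$, the sheaf $\pi_{1,*}\CL^{\vec a}$ on $Y^\tor$ is locally free if and only if $\vec\nu-\vec a$ is admissible.
\end{enumerate}
Parts (2) and (3) also hold with $\CL^{\vec a}$ replaced by $\pi_2^*\CA_{\vec k,\vec m}$, where $a_\theta=n_{\sigma\theta}k_{\sigma\theta}-k_\theta$.
\end{theorem}
\begin{proof}
The first assertion holds because $g$ is finite flat. By Lemma~\ref{lem:ext}, the bundle $g_*\CO$ and its twists by $\CL^{\vec a}$ and $\pi_2^*\CA_{\vec k,\vec m}$ are monomial. By Lemma~\ref{lem:boundary} we may therefore study their direct images over $Y$, where (\ref{eqn:ak}) applies.

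By Lemma~\ref{lem:summand}, the sheaf $R^i\varphi_*g^*\CL^{\vec a}$ locally contains $R^i\pi_*\CL^{\vec a}$ as a summand. It is also locally a summand of a sum of sheaves $R^i\pi_*\CL^{\vec a+\vec b}$ with $0\le b_\theta\le\nu_\theta$. So (2) follows from Propositions~\ref{prop:suff} and~\ref{prop:nec}, and (3) from Corollary~\ref{cor:free}.

Both $\vec b$ and $\vec\nu-\vec b$ are admissible. Taking $\vec a=0$ thus gives (1) for the structure sheaf, the rank being the degree over $Y_K$. The statement for the dualizing sheaf follows by Grothendieck duality.
\end{proof}

\begin{corollary}
The finite part of the Stein factorization of $Y_1(\gN)\to Y$ is the scheme $W_1$ of primitive points of $A[\gN]$.
\end{corollary}
\begin{proof}
The morphism $Y_1(\gP)\to G^\times$ is an isomorphism over $Y_K$. It is also one over the henselization of $Y$ at an ordinary point. Indeed there $H_\gp$ is either \'etale, and so determined by its generator, or it is the multiplicative part of $A[\gp]$, in which case $H_\gp^\times=H_\gp\cap A[\gp]^\times$ by \cite[\S3]{KW}. Thus $\CO_{W_1}\to\varphi_*\CO_{Y_1(\gN)}$ is an isomorphism outside codimension two. Both sides are vector bundles on $Y$, so it is an isomorphism.
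\end{proof}

\section{The second degeneracy map}\label{sec:two}
\subsection{Level $U_1(\gP)$}
It is noted in \cite[\S5.2]{D} that the result for $Y_1(\gP)$ does not carry over to $\pi_2$. We can say exactly when vanishing survives.

\begin{corollary}
The sheaves $R^i(\pi_2\circ h)_*\CO_{Y_1(\gP)}$ vanish for all $i>0$ if and only if each $\gp|\gP$ satisfies $d_\gp=1$, or $p^{f_\gp}\le3$, or $(p,e_\gp,f_\gp)=(2,1,2)$.
\end{corollary}
\begin{proof}
The Atkin--Lehner automorphism of $X$ carries $\pi_1$ to $\pi_2$, interchanges $x_\theta$ and $y_\theta$, and replaces $H$ by its Cartier dual. It therefore inverts each $\CL_\theta$. So the condition is that $-\vec b$ be admissible for every $\vec b$ in (\ref{eqn:h}).

Suppose $d_\gp\ge2$. If $p\ge5$, or if $p=3$ and $f_\gp\ge2$, we may take some $b_\theta=2$, and the condition fails. In the other cases with $p^{f_\gp}>2$, take $\vec b$ to be the unit vector at $\theta=(\tau,e_\gp)$. The shortest sum in which $a_\theta$ has coefficient greater than one has $e_\gp+1$ terms. So $-\vec b$ is admissible if and only if $e_\gp+1\ge d_\gp$. This leaves the listed cases, and in those with $d_\gp\ge2$ only zero and unit vectors occur on $\Theta_\gp$.
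\end{proof}

\subsection{Level $U_0(p^2)$}
For small $U$, the scheme $Y_0(\gp)$ is the closure of its generic fibre in $Y\times Y$. The same recipe at deeper level gives a model with both degeneracy maps, but Theorem~\ref{thm:main} is false for it.

\begin{proposition}
Let $F$ be real quadratic, let $p\ge3$ be inert in $F$, and let $N>2p$. Let $Z$ be the closure in $Y\times Y$ of the Hecke correspondence of level $U_0(p^2)$ over $K$. Then $R^1\mathrm{pr}_{1,*}\CO_Z\ne0$.
\end{proposition}
\begin{proof}
Take $\gP=p\CO_F$ and $\varpi_\gP=p$. Let $Z'$ be the scheme of $\CO_F$-linear isogenies of degree $p^4$ between objects of $Y$ which respect level structures and multiply polarizations by $p^2$. It is proper and unramified over $Y\times Y$. The difference of two such isogenies with the same source and target is divisible by $N>2p$, so it vanishes by positivity of the Rosati form. Thus $Z'$ is a closed subscheme of $Y\times Y$. The same argument applies to $X$.

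By Grothendieck--Messing theory $Z'$ is locally defined by two equations, which say that the isogeny respects the two Hodge lines. Its special fibre has dimension at most two: the ordinary part is quasi-finite over $\ol Y$, and the rest lies in a product of two curves. Hence $Z'$ is flat over $\CO$. It therefore agrees with $Z$ away from the section $\Delta$ on which the kernel is $A[p]$.

The non-ordinary locus of $\ol Y$ is a normal crossings union of projective lines, each with self-intersection $-2p$ and $p^2+1$ crossing points \cite{BG}. Fix a closed point $z$ of it, and let $\Phi\subset\ol Y$ be the fibre of $Z'$ over $z$, so that $\dim\Phi\le1$. The fibre $\pi_1^{-1}(z)$ contains a line, which $\pi_2$ identifies with a component $C'$ of the non-ordinary locus.

Let $\mathrm{Fr}:\ol Y\to\ol Y$ be the relative Frobenius $A\mapsto A^{(p)}$, with the level structure normalized so that Verschiebung preserves it. Then $\mathrm{Fr}^*C'=pC$ for a component $C$. Composing the isogenies parametrized by $C'$ with Verschiebung shows that $pC\subset\Phi$.

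Let $A$ be a crossing point on $C$, so that $A^{(p)}$ is one on $C'$. As in the proof of Proposition~\ref{prop:nec}, the fibre $\pi_1^{-1}(A^{(p)})$ contains two lines. They meet where all $x_\theta$ and $y_\theta$ vanish, that is, at the Verschiebung $A^{(p)}\to A$. Their images under $\pi_2$ are the two components through $A$, and these lie in $\Phi$ by composition of isogenies.

Hence $\Phi$ contains the divisor $D=2C+C^*$, where $C^*$ is the reduced union of the other components meeting $C$. As $D$ has no embedded points and meets $\Delta$ in at most one point, it lies in $Z$. The ideal of $C+C^*$ in $D$ is a line bundle on $C$ of degree $2p-p^2-1$, and $C+C^*$ is reduced and connected. Therefore
$$\chi(\CO_D)\le1+2p-p^2<0,$$
and the proposition follows from the observation preceding Proposition~\ref{prop:nec}.
\end{proof}

\end{document}
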